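\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain} \newtheorem{Thm}{ }[section]
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pic}{Pic}
\title[Unobstructed Legendrian immersions]{Unobstructed Legendrian immersions of an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every smooth complex projective curve of genus $g\ge 2$ has, in every degree $d\ge 3g+3$, a Legendrian immersion in $\PP^3$ at which the space of Legendrian maps is smooth of the expected dimension $2d-4g+4$. On a hyperelliptic curve this fails for all $d\le 3g+1$. In particular, every compact Riemann surface of genus $g\ge 2$ has a conformal minimal immersion in $S^4$ of area $12\pi(g+1)$.

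Mathematics Subject Classification: 14H50, 14H51, 53C42.
\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $C$ of genus $g\ge 2$, with canonical bundle $K$. Give $V=\CC^4$ the symplectic form
$$\la a,b\ra=a_0b_3-a_3b_0-3(a_1b_2-a_2b_1).$$
A map $f:C\to\PP^3$ of degree $d>0$ is defined by a line bundle $L$ of degree $d$ and a nowhere vanishing section $s\in H^0(L)\otimes V$. It is called {\it Legendrian} (or horizontal, or contact) if
$$\la s,ds\ra=0\quad\text{in } H^0(K\otimes L^2).$$
Denote by $\cM_d(C)$ the scheme of Legendrian maps of degree $d$.

These schemes are of interest in differential geometry because of the work of Bryant \cite{B}. The twistor projection $\PP^3\to S^4$ turns a Legendrian map of degree $d$ into a conformal branched superminimal immersion of area $4\pi d$, and up to the antipodal map all superminimal surfaces arise in this way. The surface is unbranched when $f$ is an immersion, and it is linearly full when $f(C)$ spans $\PP^3$. Bryant showed that every curve has a Legendrian embedding of some degree (see \cite{Lv} for earlier work of B.~Segre).

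Every component of the space of maps $C\to\PP^3$ has dimension at least $4d+3-3g$, and the Legendrian condition consists of $2d+g-1$ equations. So every component of $\cM_d(C)$ has dimension at least the expected dimension
$$2d-4g+4.$$
We call $f$ {\it unobstructed} if the tangent space to $\cM_d(C)$ at $f$ has this dimension. Then $f$ is a smooth point of a component of the expected dimension. The question considered here is in which degrees such maps exist on {\it every} curve of genus $g$.

For the projective line, the dimension was found by Loo \cite{Lo}. In positive genus, Chi and Mo \cite{CM} proved that for large $d$ all components have dimension between $2d-4g+4$ and $2d-g+4$. The upper bound is attained by the covers of lines. Chi \cite{C} showed that on any curve the lower bound is attained by some component when $d=8g+1+3k$, $k\ge 0$. For spheres of higher dimension, see \cite{F}. We prove the following:

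\begin{Thm}\label{main} {\bf Theorem.}
Let $C$ be any smooth curve of genus $g\ge 2$.

a) For every $d\ge 3g+3$ there is an unobstructed Legendrian immersion $f:C\to\PP^3$ of degree $d$ which is birational onto its image and whose image spans $\PP^3$. For $d\ge 3g+4$ it can be taken to be an embedding.

b) If $C$ is hyperelliptic and $d\le 3g+1$, then every component of $\cM_d(C)$ has dimension larger than $2d-4g+4$.
\end{Thm}

\begin{Thm} {\bf Corollary.}
For every $d\ge 3g+3$, every compact Riemann surface of genus $g\ge 2$ has a linearly full, unbranched, conformal superminimal immersion in $S^4$ of area $4\pi d$.
\end{Thm}

The theorem answers the question in every degree except $d=3g+2$, which we do not decide. Part a) is an existence statement and says nothing about the other components of $\cM_d(C)$.

As $C$ is arbitrary, we are not allowed to degenerate it, so we specialize the map instead. In degree $3g+3$ we take a general cover of degree $g+1$ of a Legendrian twisted cubic. Its obstructions are computed on the curve obtained from $C$ by placing cusps at the ramification points of the cover. We show that they vanish by letting the pencil acquire base points until only a pencil of minimal degree is left, and then bounding the scrollar invariants of the corresponding cuspidal curve. The multiple cover then deforms to an immersion. Higher degrees are reached by adding one base point at a time.

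\section{Preliminaries on Legendrian maps}

We work in the analytic topology. In local computations, $u$ is a coordinate on $C$, line bundles are trivialized, and a prime denotes $d/du$. If a Legendrian map is immersive at $p$, then $s(p)$ and $s'(p)$ span a plane of $V$ which is its own orthogonal.

A first order deformation of a Legendrian map $f$ is a section $v$ of $f^*T_{\PP^3}=(V\otimes L)/\cO\, s$. It is Legendrian if
$$\la v,s'\ra+\la s,v'\ra=0.$$
Let $\cK$ be the sheaf of solutions of this equation. It is a sheaf of vector spaces, and $H^0(\cK)$ is the tangent space to $\cM_d(C)$ at $f$. As usual in contact geometry (see for instance \cite{M}), we attach to $v$ its Hamiltonian $h=\la s,v\ra$, a section of $L^2$. The equation defining $\cK$ is then equivalent to
\begin{equation}\label{ham}
h'=2\la s',v\ra .
\end{equation}
If $f$ is an immersion, one can prescribe $h$ locally and solve for $v$, and $v$ is unique up to a multiple of $s'$. So in this case there is an exact sequence
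\begin{equation}\label{seq}
0\to T_C\to\cK\to L^2\to 0 .
\end{equation}

\begin{Thm}\label{contact} {\bf Lemma.}
Let $f=(L,s)$ be Legendrian and let $p\in C$. The section $\la s(p),s\ra$ of $L$ vanishes at $p$ to order at least $3$, and to order at least $5$ if $f$ is ramified at $p$.
\end{Thm}

\begin{proof}
Put $p$ at $u=0$. The derivative of the section is $\la s(0)-s(u),s'(u)\ra$. If $s(u)=s(0)+au^m+O(u^{m+1})$, this is $O(u^{2m})$ because $\la a,a\ra=0$. We can always take $m=1$. If $f$ is ramified, we can take $m=2$ after changing the trivialization.
\end{proof}

We shall need to allow base points. For $d\ge 2g-1$, the pairs $(L,s)$ with $s\in H^0(L)\otimes V$ non-zero and taken up to a scalar form a projective bundle over $\Pic^d(C)$, of total dimension $4d+3-3g$. Let $\cS_d$ be the subscheme defined by $\la s,ds\ra=0$. It is the zero scheme of a section of a vector bundle of rank $2d+g-1$, and it contains $\cM_d(C)$ as an open subset. The word unobstructed has the same meaning for points of $\cS_d$. A tangent vector to $\cS_d$ is given locally by a variation $\delta$ of $s$. Two local expressions differ by a multiple of $s$, so the Hamiltonian $\la s,\delta\ra\in H^0(L^2)$ is still defined. It varies continuously with the point and the tangent vector.

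The next statement is part b) of the Theorem. It reflects the well known failure of Gaussian maps to be surjective on hyperelliptic curves (compare \cite{W}).

\begin{Thm}\label{hyper} {\bf Proposition.}
If $C$ is hyperelliptic and $d\le 3g+1$, every component of $\cM_d(C)$ has dimension larger than $2d-4g+4$.
\end{Thm}

\begin{proof}
The orbit under $Sp(V)$ of a pair of distinct points of $\PP^3$ has dimension at least $5$. The same is then true of the orbit of a non-constant map. This deals with $d\le 2g$, so assume $d\ge 2g+1$.

Let $\iota$ be the hyperelliptic involution and $R$ the divisor of its $2g+2$ fixed points. The bundle $L\otimes\iota^*L$ is the pull-back of a line bundle of degree $d$ on $\PP^1$, and its anti-invariant sections form a space of dimension $d-g$. Such a section $b$ vanishes on $R$, so it has a derivative
$$db|_R\in H^0(K\otimes L^2|_R).$$
If this derivative is zero, then $b$ vanishes on $3R$, and $b=0$ since $6g+6>2d$. Hence these derivatives form a subspace of codimension $3g+2-d$. The restriction $H^0(K\otimes L^2)\to H^0(K\otimes L^2|_R)$ is onto because $2d>2g+2$. So the inverse image of that subspace also has codimension $3g+2-d$, and it defines a subbundle as $L$ varies.

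Take any $s\in H^0(L)\otimes V$ and put $b=\la s,\iota^*s\ra$. In a coordinate with $\iota^*u=-u$,
$$b=\la s(u),s(-u)\ra=-2u\la s(0),s'(0)\ra+O(u^2).$$
Therefore $\la s,ds\ra$ always lies in the subbundle. Thus $\cS_d$ is locally defined by $3g+2-d>0$ fewer equations than expected.
\end{proof}

\begin{Thm} {\bf Remark.}
\rm The excess is not only due to multiple covers. Write $C$ as $y^2=P(x)$ with $\deg P=2g+2$. The Wronski map is onto (see \cite{EH}), so there are polynomials $a,b$ of degree at most $g+2$ with $a\,db-b\,da=3P\,dx$. Then $(a,y,xy,b)$ is a birational Legendrian map of degree $2g+4$. This degree is in the range of \ref{hyper} when $g\ge 3$.
\end{Thm}

\section{Cusps at the ramification points of a pencil}

Let $\psi:C\to\PP^1$ be a map of degree $k$, with ramification divisor $R$ of degree $2g+2k-2$. The functions $h$ such that $dh$ vanishes on $R$ form a subsheaf of rings of $\cO_C$ of colength $\deg R$. It is the structure sheaf of an integral curve $C_\psi$, which is homeomorphic to $C$ and has arithmetic genus $3g+2k-2$. If $x$ is a local coordinate on $\PP^1$, the condition on $h$ says that $dh/dx$ is regular. The map $\psi$ factors through $\bar\psi:C_\psi\to\PP^1$. Put
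$$\cH_\psi=\bar\psi^*\cO(6)\subset\psi^*\cO(6).$$
By Riemann--Roch,
\begin{equation}\label{chi}
\chi(\cH_\psi)=4k+3-3g .
\end{equation}

\begin{Thm}\label{gonal} {\bf Lemma.}
If $\psi$ has the least possible degree among non-constant maps $C\to\PP^1$, then $h^0(\cH_\psi)\le g+6$.
\end{Thm}

\begin{proof}
Let $A=\psi^*\cO(1)$. By minimality $h^0(A)=2$, and by the existence theorem for pencils (see \cite{ACGH}) we have $2k\le g+3$. Write
$$\bar\psi_*\cO_{C_\psi}=\bigoplus_{i=0}^{k-1}\cO(-a_i),\qquad 0=a_0<a_1\le\dots\le a_{k-1}.$$
Comparing Euler characteristics gives $\sum a_i=3g+3k-3$. With $b_i=\max(7-a_i,0)$ we have $h^0(\cH_\psi)=7+\sum_{i\ge 1}b_i$. So we must prove that $\sum_{i\ge1}b_i\le g-1$.

We first show that $a_1\ge 3$. Let $x$ be an affine coordinate on $\PP^1$ and regard a section of $\bar\psi^*\cO(2)$ as a function $h$ with poles over $x=\infty$. Then $dh/dx$ is regular over the affine line. Over infinity, $h=x^2\tilde h$, where $\tilde h$ and $d\tilde h/d\xi$ are regular for $\xi=1/x$. There $dh/dx=2x\tilde h-d\tilde h/d\xi$. Hence $dh/dx$ is a section of $A$, and so it is a combination of $1$ and $x$. Thus $h$ is a polynomial in $x$. This shows that $h^0(\bar\psi^*\cO(2))=3$, that is, $a_1\ge 3$.

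Next we show that
\begin{equation}\label{pair}
a_i+a_{k-1-i}\ge a_{k-1}\quad\text{for all } i.
\end{equation}
Inequalities of this kind are standard for scrollar invariants (see \cite{O}, \cite{VV}). Let $\lambda$ be the projection on the last summand. The bilinear form $\lambda(\alpha\beta)$ is non-degenerate over the generic point of $\PP^1$, because the algebra there is a field. It vanishes on $\cO(-a_i)\otimes\cO(-a_j)$ when $a_i+a_j<a_{k-1}$. If (\ref{pair}) failed, the first $i+1$ summands would be orthogonal to the first $k-i$. This is impossible in dimension $k$.

Suppose that $a_{k-1}\ge 10$. Then $b_{k-1}=0$, and for $1\le i\le k-2$ we have $b_i+b_{k-1-i}\le 4$. Indeed each term is at most $4$, and if both are positive their sum is at most $14-a_{k-1}$ by (\ref{pair}). Therefore
$$\sum_{i\ge1}b_i\le 2(k-2)\le g-1.$$

Suppose that $a_{k-1}\le 9$. Then the numbers $9-a_i$, $i\ge1$, are non-negative and add up to $6k-6-3g\le 3$. Therefore $\sum_{i\ge1}b_i\le 1\le g-1$.
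\end{proof}

A general line bundle $N$ of degree $g+1$ has $h^0(N)=2$, has no base points, and satisfies $H^0(N(-3w))=0$ for all $w$. So it defines a map $\psi$ with $4g$ simple ramification points. If $w$ is one of them and $h$ is a section of $\cH_\psi$, write $h$ as a function by means of a local frame of $\cO(6)$ on $\PP^1$. Whether $(dh/dx)'(w)$ vanishes does not depend on the frame or on the coordinates.

\begin{Thm}\label{general} {\bf Proposition.}
Let $\psi$ be defined by a general $N\in\Pic^{g+1}(C)$. Then

1) $h^0(\cH_\psi)=g+7$;

2) there is $h\in H^0(\cH_\psi)$ with $(dh/dx)'(w)\ne 0$ at every ramification point $w$.
\end{Thm}

\begin{proof}
Let $\varphi:C\to\PP^1$ have minimal degree $k$, and let $A=\varphi^*\cO(1)$. Put $e=g+1-k$. Then $e=h^1(A)\ge 1$. Choose a general effective divisor $D=y_1+\dots+y_e$. By \ref{gonal} and (\ref{chi}),
$$h^1(\cH_\varphi)\le g+6-(4k+3-3g)=4e-1 .$$
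By duality on $C_\varphi$, the dual of $H^1(\cH_\varphi)$ is a space of meromorphic sections of a line bundle on $C$. In characteristic zero, a non-zero such space has consecutive orders of vanishing $0,1,2,\dots$ at a general point. Choosing the $y_i$ one after another, we see that no non-zero element vanishes on $4D-y_1$. So $\cH_\varphi(4D-y_1)$ and $\cH_\varphi(4D)$ have no $H^1$, and
\begin{equation}\label{limit}
h^0(\cH_\varphi(4D))=g+7,\qquad h^0(\cH_\varphi(4D-y_1))=g+6 .
\end{equation}

The bundle $N_0=A(D)$ has degree $g+1$ and $h^1(N_0)=0$. Its sections are those of $A$, with base divisor $D$. For $N$ near $N_0$ choose a basis $\sigma_0,\sigma_1$ of $H^0(N)$ depending holomorphically on $N$. We may assume that for $N=N_0$ the section $\sigma_0$ has simple zeros at the $y_i$ and does not vanish at any ramification point of $\varphi$. Let $W_N$ be the Wronskian of $\sigma_0,\sigma_1$. It has $4g$ zeros. For $N=N_0$ its divisor is the ramification divisor of $\varphi$ plus $2D$. Fix small disjoint discs around the points of this divisor.

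We define a linear map
$$\Delta_N:H^0(N^6)\to\bigoplus_{\text{discs}}\cO(\text{disc})/(W_N).$$
On a disc around a ramification point of $\varphi$, send $H$ to the class of $(H/\sigma_0^6)'$. On the disc around $y_i$, translate the coordinate so that $u=0$ is the zero of $\sigma_0$, and trivialize $N$ so that $\sigma_0=u$. Then send $H$ to the class of
$$uH'-6H=u^7(H/\sigma_0^6)'.$$
As $N$ varies, $\Delta_N$ is a holomorphic map between vector bundles of ranks $5g+7$ and $4g$.

If $N$ has no base points, then $W_N=u\sigma_1'-\sigma_1$ does not vanish at $u=0$ on the discs of the second kind. Hence the kernel of $\Delta_N$ is $H^0(\cH_\psi)$, where $\psi=\sigma_1/\sigma_0$.

For $N=N_0$, the Wronskian is $u^2$ times a unit near $y_i$. If $H=\sum H_ju^j$, then
$$uH'-6H=-6H_0-5H_1u-4H_2u^2-\cdots .$$
So the condition at $y_i$ is $H_0=H_1=0$. Since $N_0^6=A^6(6D)$, the kernel of $\Delta_{N_0}$ is $H^0(\cH_\varphi(4D))$. By (\ref{limit}), $\Delta_{N_0}$ is onto. Therefore $\Delta_N$ is onto for all $N$ near $N_0$, which proves 1).

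It follows that the kernels form a vector bundle near $N_0$. By (\ref{limit}), this bundle has a local section $H$ such that $H_2\ne0$ at $y_1$ when $N=N_0$. On the disc around $y_1$ write $uH'-6H=GW_N$, where $G$ is holomorphic in $u$ and $N$. For $N=N_0$ we have $G(0)\neq 0$. So $uG'-5G$ does not vanish for $u$ near $0$ and $N$ near $N_0$. Now take $N$ general and near $N_0$, and put $h=H/\sigma_0^6$, $x=\sigma_1/\sigma_0$. Then $dx=W_N\,du/u^2$, and
$$\frac{dh}{dx}=u^{-5}G,\qquad \Big(\frac{dh}{dx}\Big)'=u^{-6}(uG'-5G).$$
Hence the linear form $h\mapsto (dh/dx)'(w)$ on $H^0(\cH_\psi)$ is non-zero for the two ramification points $w$ near $y_1$.

Finally, the pairs $(N,w)$ with $H^0(N(-2w))\ne 0$ form an irreducible variety of dimension $g$, an image of $C^{(g-1)}\times C$. Restrict it to the open set of those $N$ that define a simply ramified map of degree $g+1$ satisfying 1). The pairs at which the linear form vanishes form a Zariski closed subset, and we have just seen that it is proper. So it does not dominate $\Pic^{g+1}(C)$. For general $N$, all $4g$ linear forms are therefore non-zero, and a general $h$ satisfies 2).
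\end{proof}

\section{Deforming multiple covers and base points}

The twisted cubic $\nu(x)=(1,x,x^2,x^3)$ is Legendrian for our symplectic form. Let us call a Legendrian map {\it good} if it is an unobstructed immersion, it is birational onto its image, and its image spans $\PP^3$.

\begin{Thm}\label{start} {\bf Proposition.}
There is a good map of degree $3g+3$.
\end{Thm}

\begin{proof}
Take $N$ and $\psi$ as in \ref{general}, with $x=\infty$ not a branch value. Put $f_0=\nu\circ\psi$. This is a Legendrian map of degree $d=3g+3$, with $L=N^3$.

Let $v\in H^0(\cK)$ have Hamiltonian $h$. Equation (\ref{ham}) reads
\begin{equation}\label{dhdx}
\frac{dh}{dx}=2\Big\la \frac{d\nu}{dx},v\Big\ra ,
\end{equation}
so $h\in H^0(\cH_\psi)$. If $h=0$, then $v$ is orthogonal to $\nu$ and $d\nu/dx$. So it is tangent to the cubic, and it is a section of $\psi^*T_{\PP^1}=N^2$. Therefore
$$h^0(\cK)\le h^0(N^2)+h^0(\cH_\psi)=(g+3)+(g+7)=2d-4g+4 .$$
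The opposite inequality always holds. Hence $f_0$ is unobstructed, and every section of $\cH_\psi$ is the Hamiltonian of a tangent vector.

Choose $v$ whose Hamiltonian satisfies \ref{general}, 2). As $f_0$ is a smooth point, there is an arc $f_t$ in $\cM_d(C)$ with tangent vector $v$. For small $t$ the map $f_t$ is unobstructed and its image spans $\PP^3$. It is immersive outside small neighborhoods of the ramification points of $\psi$. Near such a point $w$, write $f_t=(1,X_t,Y_t,Z_t)$ and $v=(0,\dot X,\dot Y,\dot Z)$. The right side of (\ref{dhdx}) is $-6(\dot Y-2x\dot X)$, so
$$Y_t-X_t^2=-\frac t6\,\frac{dh}{dx}+O(t^2).$$
For small $t\ne0$, the derivative of this function has no zero in a fixed neighborhood of $w$. So $f_t$ is an immersion.

An immersion which is not birational factors through an unramified cover $C\to C_1$ of degree at least $2$. Then $2\le g(C_1)<g$, and by de Franchis' theorem there are only finitely many such covers. If $f_t$ failed to be birational for a sequence $t\to 0$, then $f_0$, and hence $\psi$, would factor through one of them. So $N$ would be a pull-back from $C_1$, which a general $N$ is not. Thus $f_t$ is good for small $t\neq 0$.
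\end{proof}

We shall use the following theorem of Kaji \cite{K}. Let $f:C\to\PP^3$ be an immersion, birational onto a curve which is not contained in a plane. In characteristic zero, the tangent line at a general point $y$ contains no point $f(q)$ with $q\ne y$.

\begin{Thm}\label{step} {\bf Proposition.}
If there is a good map of degree $d\ge 2g+1$, there is a good embedding of degree $d+1$.
\end{Thm}

\begin{proof}
Let $f=(L,s)$ be good. Take a general point $y\in C$ and a coordinate $u$ centered at $y$. Let $\sigma$ be the section of $\cO(y)$ that vanishes at $y$, and consider
$$z=(L(y),\sigma s)\in\cS_{d+1}.$$

We first show that $z$ is unobstructed. Near $y$, a tangent vector at $z$ is a variation $\delta$ of $us$ such that
$$\la\delta,(us)'\ra+\la us,\delta'\ra=0.$$
The terms of order $0$ and $1$ give $\la\delta(0),s(0)\ra=\la\delta(0),s'(0)\ra=0$. So $\delta(0)$ lies in the plane spanned by $s(0)$ and $s'(0)$. The tangent vectors with $\delta(0)=0$ are those that come from $\cS_d$ at $f$. Hence the tangent space at $z$ has dimension at most $(2d-4g+4)+2$. So $z$ is unobstructed, and every vector of the plane occurs as $\delta(0)$.

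Let $\mathcal X$ be the component of $\cS_{d+1}$ through $z$. Near $z$, the pairs with a base point come from $\cS_d\times C$ near $(f,y)$. They form a set of dimension $2d-4g+5<\dim\mathcal X$. So a general point of $\mathcal X$ is an unobstructed map of degree $d+1$ whose image spans $\PP^3$. We must show that it is an embedding.

As $y$ is general, a non-zero linear form in $\sigma s$ vanishes at $y$ to order at most $4$. By compactness of the space of planes, there is a disc around $y$ such that
$$(*)\qquad\text{for points of $\mathcal X$ near $z$, no plane section has five zeros in the disc.}$$
By \ref{contact}, the maps near $z$ are unramified on the disc. They are unramified outside it because $f$ is an immersion.

Before turning to injectivity, consider one of the finitely many pairs $p\ne q$ with $f(p)=f(q)$. The map $f$ identifies $L_p$ with $L_q$, so $\ell(h)=h(p)-h(q)$ is a linear form on $H^0(L^2)$. It is non-zero because $L^2$ is very ample. We claim that for general $y$,
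$$(**)\qquad\text{some tangent vector at $z$ has Hamiltonian $\sigma^2h$ with $\ell(h)\ne0$.}$$
Let $\partial:H^0(L^2)\to H^1(T_C)$ be the coboundary map of (\ref{seq}). Its kernel consists of the Hamiltonians of tangent vectors at $f$. If $\ell$ is non-zero on this kernel, the claim is clear. Otherwise, by Serre duality, $\ell=\eta\circ\partial$ for some non-zero $\eta\in H^0(K^2)$, which does not depend on $y$. Take a tangent vector at $z$ with $\delta(0)=s'(0)$. Then $v=\delta/\sigma$ is a section of $\cK$ on $C-\{y\}$, and $v-s'/u$ is a regular section of $\cK$ near $y$. So $h=\la s,v\ra$ lies in $H^0(L^2)$. Up to sign, $\partial h$ is the class of the vector field $u^{-1}d/du$ on a punctured disc around $y$. Hence $\ell(h)$ is a non-zero multiple of $\eta(y)$. This proves $(**)$.

Assume now that a general map in $\mathcal X$ is not injective. Then the variety of triples $(f_1,p_1,q_1)$ with $p_1\ne q_1$ and $f_1(p_1)=f_1(q_1)$ has a component that dominates $\mathcal X$. At a general point of this component, the projection to $\mathcal X$ is a submersion. Write $f_1$ in an affine chart, differentiate the equation $f_1(p_1)=f_1(q_1)$, and pair the result with $f_1(p_1)$. The terms coming from the motion of $p_1$ and $q_1$ disappear, because $f_1$ is Legendrian. We find that the Hamiltonian of every tangent vector to $\mathcal X$ at $f_1$ takes the same value at $p_1$ and $q_1$.

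Choose such general triples $(f_n,p_n,q_n)$ with $f_n\to z$, $p_n\to p$ and $q_n\to q$. There are four cases.

1) $p=q\ne y$. This is impossible because $f$ is immersive at $p$.

2) $p=q=y$. By \ref{contact}, the plane orthogonal to $f_n(p_n)=f_n(q_n)$ cuts a divisor that contains $3p_n+3q_n$. This contradicts $(*)$.

3) Exactly one of the two points is $y$, say $p$. The same planes converge to the plane orthogonal to $f(q)$. So $\la s(q),\sigma s\ra$ vanishes at $y$ to order at least $3$. Then $s(q)$ is orthogonal to $s(y)$ and $s'(y)$, and $f(q)$ lies on the tangent line at $y$. This contradicts Kaji's theorem.

4) $p,q,y$ are distinct. Then $f(p)=f(q)$. As $z$ is a smooth point, every tangent vector at $z$ is a limit of tangent vectors at the $f_n$. So its Hamiltonian takes the same value at $p$ and $q$. This contradicts $(**)$.

Hence a general point of $\mathcal X$ is a good embedding.
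\end{proof}

Part a) of Theorem \ref{main} follows by induction on $d$: Proposition \ref{start} gives degree $3g+3$, and Proposition \ref{step} gives an embedding in each higher degree. Part b) is Proposition \ref{hyper}. The Corollary is obtained by composing with the twistor projection.

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, {\it Geometry of algebraic curves, Vol. I}, Grundlehren 267, Springer, 1985.

\bibitem[B]{B} R. Bryant, {\it Conformal and minimal immersions of compact surfaces into the 4-sphere}, J. Differential Geom. {\bf 17} (1982), 455--473.

\bibitem[C]{C} Q.-S. Chi, {\it The dimension of the moduli space of superminimal surfaces of a fixed degree and conformal structure in the 4-sphere}, Tohoku Math. J. {\bf 52} (2000), 299--308.

\bibitem[CM]{CM} Q.-S. Chi, X. Mo, {\it The moduli space of branched superminimal surfaces of a fixed degree, genus and conformal structure in the four-sphere}, Osaka J. Math. {\bf 33} (1996), 669--696.

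\bibitem[EH]{EH} D. Eisenbud, J. Harris, {\it Divisors on general curves and cuspidal rational curves}, Invent. Math. {\bf 74} (1983), 371--418.

\bibitem[F]{F} L. Fern\'andez, {\it On the moduli space of superminimal surfaces in spheres}, Int. J. Math. Math. Sci. {\bf 2003}, no. 44, 2803--2827.

\bibitem[K]{K} H. Kaji, {\it On the tangentially degenerate curves}, J. London Math. Soc. (2) {\bf 33} (1986), 430--440.

\bibitem[Lo]{Lo} B. Loo, {\it The space of harmonic maps of $S^2$ into $S^4$}, Trans. Amer. Math. Soc. {\bf 313} (1989), 81--102.

\bibitem[Lv]{Lv} S. Lvovski, {\it On Legendrian curves in $\PP^3$}, arXiv:2008.01418.

\bibitem[M]{M} S. Merkulov, {\it Moduli of compact complex Legendre submanifolds of complex contact manifolds}, Math. Res. Lett. {\bf 1} (1994), 717--727.

\bibitem[O]{O} A. Ohbuchi, {\it On some numerical relations of $d$-gonal linear systems}, J. Math. Tokushima Univ. {\bf 31} (1997), 7--10.

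\bibitem[VV]{VV} R. Vakil, S. Vemulapalli, {\it Tschirnhausen bundles of covers of the projective line}, preprint, 2024.

\bibitem[W]{W} J. Wahl, {\it Gaussian maps on algebraic curves}, J. Differential Geom. {\bf 32} (1990), 77--98.

\end{thebibliography}
\end{document}
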